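\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\def\PG{\mathrm{PG}} \def\Aut{\mathrm{Aut}} \def\GL{\mathrm{GL}}
\def\Sym{\mathrm{Sym}} \def\GammaL{\Gamma\mathrm{L}}
\def\PGammaL{\mathrm{P}\Gamma\mathrm{L}}
\def\K{\mathcal{K}} \def\C{\mathcal{C}} \def\D{\mathcal{D}}
\def\J{\mathcal{J}} \def\T{\mathcal{T}}
\def\F{\mathbb{F}} \def\Z{\mathbb{Z}}
\def\tK{\widetilde{\K}} \def\one{\mathbf{1}}
\newcommand{\sub}[1]{\langle #1\rangle}

\title{Incidence graphs of linear representations:\\ automorphisms, dualities and semisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
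Let $\Gamma_{n,q}(\K)$, $q\geq 3$, be the incidence graph of the linear representation of a spanning point set $\K$ of $\PG(n,q)$. We determine the full automorphism group of every regular graph $\Gamma_{n,q}(\K)$, decide when two of them are isomorphic, and characterise the semisymmetric ones. Earlier results assumed that $\K$ contains a frame and satisfies a condition on tangent lines. The vertex-transitive graphs are exactly those with $\K\cong\{(1,(x^{p^i})_{i\in I})\mid x\in\F_q\}$, where $q=p^h$ and $I\subseteq\Z_h$ is invariant under a reflection. For indecomposable sets of any size, we give a necessary and sufficient condition for all automorphisms to be induced by collineations. We also show that the linear representation determines such a set when $n\leq 2q-3$, and that it need not do so when $n\geq 6q-2$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $q=p^h\geq 3$ with $p$ prime.

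\begin{definition}
A regular graph is {\em semisymmetric} if its automorphism group has one orbit on the edges and more than one orbit on the vertices.
\end{definition}

Cara, Rottey and Van de Voorde \cite{CRV} obtained families of semisymmetric graphs $\Gamma_{n,q}(\K)$ from sets $\K$ of $q$ points in $\PG(n,q)$. Their main theorem says that all automorphisms are induced by collineations when $\K$ is an arc with $q\geq n+3$ or $q=p=n+2$ (and $q$ is odd if $n=2$). It rests on \cite{CRV2}, which was extended to sets in a subgeometry by De Winter, Rottey and Van de Voorde \cite{DRV}. These results need a frame in $\K$. Automorphisms exchanging points and lines are not determined there, but excluded by a hypothesis on tangent lines. For a basis, \cite{CRV} has computer results for $q\leq5$ and suggests that the general case may be hard.

We remove these hypotheses. Theorems \ref{group} and \ref{regular} give $\Aut(\Gamma_{n,q}(\K))$ for {\em every} set of $q$ points and say exactly when the graph is semisymmetric. In Section \ref{other} we allow any number of points and also drop the last hypothesis of \cite{CRV2,DRV}, Property $(*)$. Theorem \ref{shear} shows that a quadratic map is then the only obstruction to the same description of the group. The natural guess that the geometry always determines $\K$ is true in small dimension (Theorem \ref{small}) and false in general (Theorem \ref{counter}).

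\section{Definitions and properties of the graph $\Gamma_{n,q}(\K)$}

Let $V=\F_q^{n+1}$ be the set of affine points of $\PG(n+1,q)$. The points of the hyperplane $H_\infty=\PG(n,q)$ are the $1$-spaces of $V$. We always assume that $\K\subseteq H_\infty$ spans $V$, since otherwise the graph below is a disjoint union of copies of a smaller one. We write $\tK\subseteq V$ for the union of the members of $\K$, and $\K\cong\K'$ if a semilinear bijection maps $\K$ onto $\K'$.

\begin{definition}
A {\em $\K$-line} is a coset $x+U$, where $U\in\K$ is its {\em direction}. The vectors of $V$ and the $\K$-lines form the {\em linear representation} $T(\K)=T_n^*(\K)$. Its incidence graph is $\Gamma_{n,q}(\K)$, and its automorphism group is $G(\K)$.
\end{definition}

The graph is connected, and it is regular if and only if $|\K|=q$. If $|\K|\neq q$, then $\Aut(\Gamma_{n,q}(\K))=G(\K)$. An isomorphism $f\colon T(\K)\to T(\K')$ is regarded as a bijection $V\to V'$, both spaces being over $\F_q$. We call $f$ {\em $p$-affine} if $f-f(0)$ is additive, and {\em geometric} if $f-f(0)$ is semilinear. The geometric automorphisms form the group $\PGammaL(n+2,q)_\K$. We put $\tau_v(x)=x+v$ and $\Delta_vf(x)=f(x+v)-f(x)$.

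\begin{definition}
The set $\K$ is {\em decomposable} if $V=V_1\oplus V_2$ with $V_1,V_2\neq0$ and $\tK\subseteq V_1\cup V_2$. Every $\K$ is in a unique way the union of indecomposable {\em components} $\K_i$ with $V=\bigoplus\sub{\K_i}$; they are the components of its matroid.
\end{definition}

A set containing a frame is indecomposable. If $\K$ is indecomposable and $n\geq 1$, each of its points lies in the span of the others.

\begin{definition}
A $2$-space of $V$ is a {\em long line} if it contains at least $q$ members of $\K$. The set $\K$ has {\em Property $(*)$} if no plane of $H_\infty$ meets it in exactly two concurrent lines, with or without their common point.
\end{definition}

All sets with $|\K|<2q$ have Property $(*)$. An additive bijection of a $2$-space that stabilises $q$ of its $1$-spaces stabilises the last one too. It is then a scalar, because it has the form $(s,t)\mapsto(\alpha(s),\beta(t))$ with $\beta(cs)=c\alpha(s)$ for all $c,s$.

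The closest earlier result is the following. The {\em closure} of a set containing a frame is the smallest subgeometry containing it.

\begin{result}\label{old}{\rm\cite{CRV2,DRV}}
Let $\K$ and $\K'$ contain a frame and have Property $(*)$. Every isomorphism $T(\K)\to T(\K')$ is induced by an isomorphism between the linear representations of their closures. If the closure of $\K$ is $H_\infty$, it is geometric.
\end{result}

The group of the linear representation of a subgeometry is also found in \cite{DRV}. We will not use Result \ref{old}. The next lemma is essentially contained in \cite[Section 3]{CRV2}; for real analogues, see \cite{AS}. In Lemmas \ref{grid}--\ref{components}, $f\colon T(\K)\to T(\K')$ is an isomorphism.

\begin{lemma}\label{grid}
Let $x\in V$ and let $U,W\in\K$ be distinct. There are bijections $a\colon U\to\F_q$ and $b\colon W\to\F_q$ with $a(0)=b(0)=0$, and vectors $e,e',z$, such that
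\begin{equation}\label{eq:grid}
f(x+u+w)=f(x)+a(u)e+b(w)e'+a(u)b(w)z\qquad(u\in U,\ w\in W).
\end{equation}
Either $z=0$, and we call the grid $x+U+W$ {\em flat}, or $e,e',z$ are independent, and we call it {\em twisted}. If it is twisted, then $\sub{e,z}$ and $\sub{e',z}$ are long lines of $\K'$, the space $U+W$ contains no third member of $\K$, and $\K'$ fails Property $(*)$.
\end{lemma}
\begin{proof}
The lines $f(x+w+U)$ and the lines $f(x+u+W)$ form two families of $q$ disjoint affine lines, and lines of different families meet. If two lines of one family are coplanar, then all $q^2$ points lie in their plane. Both families are then parallel classes of this plane, and \eqref{eq:grid} holds with $z=0$.

Otherwise, as $q\geq3$, the families lie in opposite reguli of a hyperbolic quadric. The remaining line of each regulus contains the points at infinity of the other family. So the affine part of the quadric is $\{f(x)+se+te'+stz\}$ for suitable independent $e,e',z$, which gives \eqref{eq:grid}. The directions $\sub{e+tz}$ and $\sub{e'+tz}$ belong to $\K'$. A third member of $\K$ in $U+W$ would give a line on the quadric outside both reguli.

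Finally, suppose that $v=\alpha e+\beta e'+\gamma z$ spans a member of $\K'$, with $\alpha\beta\neq0$. Choose $s,t$ with $\beta s+\alpha t+\alpha\beta=\gamma$. The points of the quadric with parameters $(s,t)$ and $(s+\alpha,t+\beta)$ differ by $v$. Their preimages therefore determine a third member of $\K$ in $U+W$, a contradiction.
\end{proof}

We note a consequence of \eqref{eq:grid}.
\begin{itemize}
\item[(P)] If a $\K$-line is translated by a vector of $\tK$, the direction of its image either stays the same or moves along a long line of $\K'$. If all grids are flat, $f$ preserves parallelism.
\end{itemize}

\begin{lemma}\label{additive}
\begin{itemize}
\item[(i)] If $U\in\K$ lies in the span of $\K\setminus\{U\}$, there is an additive bijection $a_U\colon U\to\F_q$ such that $\Delta_uf(x)=a_U(u)e_x$ for all $x\in V$ and $u\in U$, where $e_x$ does not depend on $u$.
\item[(ii)] If a $2$-space $\Pi$ contains three members of $\K$, then $f$ maps each coset of $\Pi$ $p$-affinely onto a plane.
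\item[(iii)] If $\K$ is indecomposable, $n\geq1$ and all grids are flat, then $f$ is $p$-affine.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\Delta_uf(x)=a_x(u)e_x$, where the bijection $a_x$ is determined up to a scalar. By \eqref{eq:grid}, $a_{x+w}$ and $a_x$ are proportional for $w\in W\in\K\setminus\{U\}$. These $w$ generate $V$, so we may take all $a_x$ equal to one map $a$. Taking $x=v\in U$ gives $a(u+v)=c(v)a(u)+a(v)$ with $c(v)\neq0$. Then $c$ is a homomorphism from the $p$-group $U$ to $\F_q^*$, so $c=1$. This proves (i), and (ii) follows from (i) and Lemma \ref{grid}. In (iii) we have $\Delta_u\Delta_wf=0$ for all $u,w\in\tK$, so each $\Delta_uf$ is constant.
\end{proof}

\begin{lemma}\label{components}
Suppose $f(0)=0$. The components of $\K$ and $\K'$ can be numbered so that $f$ restricts to isomorphisms $f_i\colon T(\K_i)\to T(\K_i')$, and $f(\sum x_i)=\sum f_i(x_i)$ for $x_i\in\sub{\K_i}$.
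\end{lemma}
\begin{proof}
The members of $\K'$ on a long line belong to one component. By (P), there is a partition $\K=\bigcup\J_i$ such that the $\J_i$-lines are mapped onto the $\K_i'$-lines. Hence cosets of $\sub{\J_i}$ are mapped onto cosets of $\sub{\K_i'}$. Counting dimensions gives $V=\bigoplus\sub{\J_i}$, so $\K$ has at least as many components as $\K'$. By symmetry the $\J_i$ are the components of $\K$. Cosets of $\sum_{j\neq i}\sub{\J_j}$ are mapped onto cosets of $\sum_{j\neq i}\sub{\K'_j}$, so the $i$-th component of $f(x)$ depends only on $x_i$.
\end{proof}

The table summarises what follows. In its last three rows $\K$ is indecomposable.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Condition & Conclusion & Theorem\\ \hline
Property $(*)$ & $G(\K)$ explicitly & \ref{group}\\
$|\K|=q$ & full group, isomorphisms, semisymmetry & \ref{regular}\\
none & all isomorphisms $p$-affine $\iff$ no shear & \ref{shear}\\
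$n\leq 2q-3$ & $T(\K)$ determines $\K$ & \ref{small}\\
$n\geq 6q-2$ & $T(\K)$ need not determine $\K$ & \ref{counter}\\ \hline
\end{tabular}
\end{center}

\section{Automorphism groups arising from sets with Property $(*)$}

Let $\K$ be indecomposable with $n\geq1$. Let $q_0$ be minimal such that $\K$ lies in a subgeometry $\PG(n,q_0)$, and put $q=q_0^d$. In coordinates for this subgeometry, let $M(\K)\cong\GL(d,q_0)$ consist of the maps
\[(x_0,\ldots,x_n)\mapsto(\gamma(x_0),\ldots,\gamma(x_n)),\]
where $\gamma$ is an $\F_{q_0}$-linear bijection of $\F_q$. These maps stabilise every member of $\K$. The next proof uses the standard normalisation of a matroid representation along a tree \cite{BL}.

\begin{lemma}\label{tree}
Every additive isomorphism $\alpha\colon T(\K)\to T(\K')$ equals $\beta\mu$, where $\mu\in M(\K)$ and $\beta$ is a semilinear bijection mapping $\K$ onto $\K'$. If $\alpha$ stabilises every member of $\K$, then $\alpha\in M(\K)$.
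\end{lemma}
\begin{proof}
Choose a basis $e_0,\ldots,e_n$ in $\tK$ and spanning vectors $u_j=\sum a_{ij}e_i$ of the other members, all defined over $\F_{q_0}$. Join $e_i$ to $u_j$ when $a_{ij}\neq0$. This graph is connected because $\K$ is indecomposable. Rescale the vectors over $\F_{q_0}$ so that $a_{ij}=1$ on a spanning tree. By minimality the $a_{ij}$ generate $\F_{q_0}$.

The images of the $\sub{e_i}$ are independent, and $\alpha$ preserves supports. So the images of the members of $\K$ have spanning vectors $e_i'$ and $u_j'=\sum a'_{ij}e_i'$ with $a_{ij}'=1$ on the same tree. Write $\alpha(se_i)=\gamma_i(s)e_i'$ and $\alpha(su_j)=\delta_j(s)u_j'$. Then $\gamma_i(a_{ij}s)=a_{ij}'\delta_j(s)$. The edges of the tree force all $\gamma_i$ and $\delta_j$ to be one additive bijection $\gamma$, and
\[\gamma(a_{ij}s)=a'_{ij}\gamma(s).\]
Thus conjugation by $\gamma$ gives an embedding $\F_{q_0}\to\F_q$ with $a_{ij}\mapsto a_{ij}'$. Extend it to $\sigma\in\Aut(\F_q)$ and put $\beta(\sum s_ie_i)=\sum s_i^\sigma e_i'$. Then $\beta(u_j)=u_j'$ and $\beta^{-1}\alpha\in M(\K)$. For the last claim, take $e_i'=e_i$ and $u_j'=u_j$; then $\gamma$ is $\F_{q_0}$-linear.
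\end{proof}

So the group of all $p$-affine automorphisms of $T(\K)$ is
\[A(\K)=V\rtimes\bigl(M(\K)\cdot\GammaL(n+1,q)_\K\bigr).\]
Exactly $d(q-1)$ elements of $M(\K)$ are semilinear, whence
\begin{equation}\label{eq:index}
[A(\K):\PGammaL(n+2,q)_\K]=\frac{|\GL(d,q_0)|}{d(q-1)}.
\end{equation}
This index is $1$ if and only if $q_0=q$ or $q=4$. For a single point $\K$ we put $A(\K)=\Sym(q)$.

\begin{theorem}\label{group}
Let $\K$ have Property $(*)$. Then $T(\K)\cong T(\K')$ if and only if the components can be numbered so that $\K_i\cong\K_i'$ for all $i$. If $\K_1,\ldots,\K_r$ represent the equivalence classes of components, with multiplicities $m_1,\ldots,m_r$, then
\[G(\K)\cong\prod_{i=1}^rA(\K_i)\wr\Sym(m_i).\]
\end{theorem}
\begin{proof}
Any choice of isomorphisms between components gives an isomorphism. By Lemma \ref{components} we may therefore assume that $\K$ and $\K'$ are indecomposable. The case $n=0$ is clear. If $n\geq1$, every isomorphism $T(\K')\to T(\K)$ has only flat grids, by Lemma \ref{grid}. It is $p$-affine by Lemma \ref{additive}, and Lemma \ref{tree} applies.
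\end{proof}

For sets containing a frame, this theorem is in substance known from \cite{CRV2,DRV}.

\section{Semisymmetric graphs arising from sets of $q$ points}

We now determine the isomorphisms that exchange points and lines. For a non-empty $I\subseteq\Z_h$ put
\[S_I=\{(x^{p^i})_{i\in I}\mid x\in\F_q\},\qquad \K_I=\{\sub{(1,a)}\mid a\in S_I\}\subseteq\PG(|I|,q).\]
This is a spanning set of $q$ points. The maps $(s,z)\mapsto(s,z+sa)$, $a\in S_I$, act transitively on it. The exponent sets $I$ enter in the same way as for rank-metric codes with two maximum idealisers \cite[Theorems 2.2 and 2.3]{CMPZ}.

\begin{lemma}\label{dual}
If the dual of $T(\K)$ is isomorphic to some $T(\K')$, then $\K$ is indecomposable and $\K\cong\K_I$ for some $I$.
\end{lemma}
\begin{proof}
Clearly $|\K|=|\K'|=q$. Identify $T(\K')$ with the dual of $T(\K)$, so that both have the group $G=G(\K)$. By (P), $G$ preserves parallelism in $T(\K')$. The parallel classes of $T(\K')$ thus form a $G$-invariant partition of $V$ into $q$ parts, and every $\K$-line meets every part once. As $G$ contains the translations and the scalars, the parts are the cosets of a hyperplane $Z$ containing no member of $\K$.

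Suppose $V=V_1\oplus V_2$ decomposes $\K$. For $\lambda\neq0,1$, the automorphism $v_1+v_2\mapsto\lambda v_1+v_2$ stabilises $Z$. Hence $Z$ contains $V_1$ or $V_2$, which is impossible. So $\K$ is indecomposable, and all elements of $G$ are $p$-affine by Theorem \ref{group}.

Let $\T'\leq G$ be the translation group of $T(\K')$. It is abelian, acts regularly on the $q^{n+1}$ $\K$-lines, and stabilises every coset of $Z$. The additive parts of its elements form an abelian group $\Lambda$ that is transitive on $\K$ and trivial on $V/Z$. An element of $\Lambda$ that stabilises one member of $\K$ stabilises them all. It then fixes them pointwise, since each maps bijectively onto $V/Z$. Thus $|\Lambda|=q$. The kernel of $\T'\to\Lambda$ has order $q^n$ and consists of translations by vectors of $Z$. Therefore $\tau_z\in\T'$ for all $z\in Z$.

Write $V=\F_q\oplus Z$ and $\K=\{\sub{(1,a)}\mid a\in S\}$ with $0\in S$, so that $S$ spans $Z$. The $\K$-line $U_0=\sub{(1,0)}$ is a point of $T(\K')$. Consider the homology of $T(\K')$ with centre $U_0$ and ratio $\lambda\in\F_q^*$. It fixes every point of $U_0$ and stabilises $Z$, so it has the form $(s,z)\mapsto(s,\mu_\lambda z)$ with $\mu_\lambda$ additive. As it permutes $\K$, we have $\mu_\lambda S=S$ and $\mu_\lambda(sa)=s\mu_\lambda(a)$ for $a\in S$. So $\mu_\lambda$ is $\F_q$-linear.

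This homology conjugates $\tau_z$ to $\tau_{\mu_\lambda z}$. It also acts on $\T'$ as multiplication by $\lambda$. Hence, with $\mu_0=0$, the map $\lambda\mapsto\mu_\lambda$ is a ring homomorphism $\F_q\to\mathrm{End}_{\F_q}(Z)$. The $\mu_\lambda$ commute and satisfy $\mu_\lambda^q=\mu_\lambda$, so they are simultaneously diagonalisable. Each diagonal entry is of the form $\lambda^{p^i}$. For $0\neq a_0\in S$, counting gives $S=\{\mu_\lambda a_0\mid\lambda\in\F_q\}$. Since $S$ spans $Z$, no coordinate of $a_0$ vanishes and no exponent occurs twice. After rescaling the coordinates, $S=S_I$.
\end{proof}

\begin{lemma}\label{KI}
The dual of $T(\K_I)$ is isomorphic to $T(\K_{-I})$. Moreover, $\K_I\cong\K_J$ if and only if $J=I+c$ for some $c\in\Z_h$.
\end{lemma}
\begin{proof}
Let $[x,y]$ be the line through $(0,y)$ with direction $(1,(x^{p^i})_i)$. It contains $(s,z)$ if and only if $z_i-y_i=sx^{p^i}$ for all $i\in I$. Equivalently, $z_i^{p^{-i}}-y_i^{p^{-i}}=xs^{p^{-i}}$. So a duality is given by
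\[[x,y]\mapsto\bigl(x,(-y_i^{p^{-i}})_i\bigr),\qquad (s,z)\mapsto\bigl[s,(-z_i^{p^{-i}})_i\bigr].\]
The parallel classes of the dual are the cosets of $Z=\{s=0\}$.

Substituting $x^{p^c}$ for $x$ shows that $\K_I\cong\K_{I+c}$. Conversely, let a semilinear $\beta$ map $\K_I$ onto $\K_J$. By (P) applied to the duals, $\beta$ stabilises $Z$. Compose it with a field automorphism, a scalar and a map $(s,z)\mapsto(s,z+sa)$ to get $\beta(s,z)=(s,\nu z)$ with $\nu$ linear. Then $\nu((x^{p^i})_{i\in I})=(\gamma(x)^{p^j})_{j\in J}$ for an additive bijection $\gamma(x)=\sum_{k\in\Z_h}c_kx^{p^k}$. If $c_k\neq0$, comparing exponents gives $J+k\subseteq I$. As $|I|=|J|$, equality holds.
\end{proof}

Call $\K$ {\em homogeneous} if its components are all equivalent and each is an orbit of its own stabiliser in the collineation group of its span. Call $\K$ {\em symmetric} if $\K\cong\K_I$ with $I=c-I$ for some $c\in\Z_h$.

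\begin{theorem}\label{regular}
Let $\K$ be any spanning set of $q$ points of $\PG(n,q)$, and let $G(\K)$ be as in Theorem \ref{group}.
\begin{itemize}
\item[(i)] If $\K$ is symmetric, then $\Gamma_{n,q}(\K)$ is vertex-transitive and $\Aut(\Gamma_{n,q}(\K))=G(\K).2$. Otherwise $\Aut(\Gamma_{n,q}(\K))=G(\K)$.
\item[(ii)] $\Gamma_{n,q}(\K)$ is semisymmetric if and only if $\K$ is homogeneous and not symmetric.
\item[(iii)] $\Gamma_{n,q}(\K)\cong\Gamma_{n,q}(\K')$ if and only if the components of $\K$ and $\K'$ can be matched in equivalent pairs, or $\K\cong\K_I$ and $\K'\cong\K_{-I}$ for some $I$.
\end{itemize}
\end{theorem}
\begin{proof}
An isomorphism between connected bipartite graphs preserves or exchanges the classes. The first case is Theorem \ref{group}. By Lemmas \ref{dual} and \ref{KI} and Theorem \ref{group}, the second case occurs exactly when $\K\cong\K_I$ and $\K'\cong\K_{-I}$. This proves (iii). Taking $\K'=\K$ and using Lemma \ref{KI} gives (i). Finally, $G(\K)$ is edge-transitive if and only if the stabiliser of $0$ is transitive on $\K$. By Theorem \ref{group} this means that $\K$ is homogeneous, which proves (ii).
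\end{proof}

\begin{remark}
For $h\geq6$ and $I=\{0,1,3\}$, the sets $\K_I$ and $\K_{-I}$ are inequivalent, but they give the same semisymmetric graph.
\end{remark}

\section{Graphs arising from other sets}\label{other}

In this section $\K$ is indecomposable, of any size, and $n\geq1$. Lemma \ref{components} reduces the general case to this one. If an isomorphism $f\colon T(\K)\to T(\K')$ is not $p$-affine, then $f$ and $f^{-1}$ both have twisted grids. So both $\K$ and $\K'$ have long lines.

\begin{lemma}\label{kernel}
The automorphisms of $T(\K)$ that fix $\tK$ pointwise form a $p$-group $N(\K)$. This also holds for decomposable $\K$.
\end{lemma}
\begin{proof}
Let $\varphi\in N(\K)$ have order prime to $p$. For distinct $\sub{e},\sub{e'}\in\K$, Lemma \ref{grid} gives $\varphi(se+te')=se+te'+stz$. Suppose $z\neq0$. By Lemma \ref{additive}(ii), $\varphi$ is the identity on $\sub{e',z}$ and is $p$-affine on $te'+\sub{e,z}$. Hence
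\[\varphi(se+te'+rz)=se+te'+(r+st)z.\]
This permutation of $\sub{e,e',z}$ has order $p$, a contradiction. So $z=0$, and $\varphi$ fixes pointwise every $\K$-line through any point of $\tK$. Repeating the argument at these points gives $\varphi=1$ by connectedness.
\end{proof}

\begin{lemma}\label{twist}
Let $\K$ have a long line and let $f\colon T(\K)\to T(\K')$ be an isomorphism. There is a single $\sigma\in\Aut(\F_q)$ with $\Delta_{su}f=s^\sigma\Delta_uf$ for all $u\in\tK$ and $s\in\F_q$.
\end{lemma}
\begin{proof}
Let $H\leq G(\K)$ be the group fixing $0$ and stabilising every member of $\K$. It contains the scalars. By Lemma \ref{additive}(i), every member of $\K$ is an irreducible $\F_pH$-module. Let $\C_1,\ldots,\C_r$ be the isomorphism classes of these modules, and put $V_i=\sub{\C_i}$. We show that $r=1$.

By Lemma \ref{additive}(ii), $H$ acts additively on each long line, and hence by scalars. So the members of $\K$ on one long line, or on two long lines that meet, belong to one class. Let $\varphi\in H$. By (P), $\varphi$ maps $\C_i$-lines to $\C_i$-lines. By Lemma \ref{grid}, every grid with directions in different classes is flat for $\varphi$. Therefore $\Delta_v\Delta_w\varphi=0$ whenever $v\in V_i$ and $w\in\sum_{j\neq i}V_j$.

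Put $R_i=V_i\cap\sum_{j\neq i}V_j$. This space is $H$-invariant. For $v\in R_i$, the function $\Delta_v\varphi$ is invariant under translation by $V_i$ and by $\sum_{j\ne i}V_j$, so it is constant. Thus $H$ acts additively on $\sum R_i$.

We claim that all composition factors of $R_i$ are isomorphic to the members of $\C_i$. If no member of $\C_i$ lies on a long line, then all grids with directions in $\C_i$ are flat. So $H$ acts additively on $V_i$, which is the sum of these members, and the claim holds. Otherwise $H$ acts on a member of $\C_i$ by a character $\chi\colon H\to\F_q^*$, and $H=(\ker\chi)\F_q^*$. The normal subgroup $\ker\chi$ fixes all members of $\C_i$ pointwise. By Lemma \ref{kernel} it induces a $p$-group on $V_i$, so it is trivial on every composition factor of $R_i$. Such a factor is then $\F_q$ with $H$ acting by $\chi$, as claimed.

It follows that the sum of the $R_i$ is direct. But the definition gives $R_i\subseteq\sum_{j\neq i}R_j$. So every $R_i$ is zero, and $r=1$ because $\K$ is indecomposable.

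Thus $H$ acts on all members of $\K$ by the same character $\chi$. Assume $f(0)=0$. For $\lambda\in\F_q^*$ we have $f^{-1}\lambda f\in H$. So $\lambda f(u)=f(\theta(\lambda)u)$ for all $u\in\tK$, where $\theta(\lambda)=\chi(f^{-1}\lambda f)$. Put $\theta(0)=0$. As $f$ is additive on each member of $\K$, the map $\theta$ is a field automorphism. Lemma \ref{additive}(i) now gives the statement with $\sigma=\theta^{-1}$.
\end{proof}

In coordinates $x_i$ for a basis contained in $\tK$, such an $f$ is therefore a polynomial map of degree at most one in each $x_i^\sigma$.

\subsection{$\K$ has no shear}

Let $\T$ be the translation group of $V$, and let $O_p(G)$ denote the largest normal $p$-subgroup of a group $G$. We use Baer's theorem.

\begin{result}\label{baer}{\rm\cite[Theorem 3.8.2]{Gor}}
If $x$ is an element of a finite group $G$ and $\sub{x,gxg^{-1}}$ is a $p$-group for all $g\in G$, then $x\in O_p(G)$.
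\end{result}

\begin{lemma}\label{core}
We have $\T\leq O_p(G(\K))$.
\end{lemma}
\begin{proof}
Let $u\in U\in\K$ and $f\in G(\K)$, and put $\kappa=f\tau_uf^{-1}$. By Result \ref{baer}, it suffices to show that each point $y=f(x)$ lies in an invariant set on which $\sub{\tau_u,\kappa}$ induces a $p$-group. Let $f^{-1}(y+U)=x+W$. If $W=U$, both generators act on $y+U$ as translations, by Lemma \ref{additive}(i).

If $W\neq U$, apply \eqref{eq:grid} to $x+U+W$. Here $\sub{e'}=U$ and $a$ is additive. We claim that
\[\kappa(y+se+te'+rz)=y+(s+a(u))e+te'+(r+a(u)t)z.\]
This is clear if $z=0$. Otherwise let $b(w)=t$. By Lemma \ref{additive}(ii), $f^{-1}$ maps the plane $\pi=y+te'+\sub{e,z}$ $p$-affinely onto a plane. The latter contains $x+w+U$, so it is invariant under $\tau_u$. Thus $\kappa$ acts on $\pi$ as a translation. Evaluating at $f(x+w)$ shows that its vector is $a(u)(e+tz)$, which proves the claim. So both generators act on $y+\sub{e,e',z}$ as unitriangular affine maps.
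\end{proof}

\begin{definition}
Let $Q\colon V\to V$ be a non-zero homogeneous quadratic map, with polar map $B(x,y)=Q(x+y)-Q(x)-Q(y)$. We call $Q$ a {\em shear} of $\K$ if, for all $x,y\in V$ and $u\in\tK$,
\[Q(x+Q(y))=Q(x),\qquad Q(u)=0,\qquad u+B(u,x)\in\tK.\]
\end{definition}

An example is the map $(x,y,z)\mapsto(0,0,xy)$ for two concurrent lines, which appears in \cite[Section 4]{CRV2}. The map $B$ in the next proof comes from the correspondence between abelian regular groups and rings in \cite{CDS}.

\begin{theorem}\label{shear}
The following are equivalent:
\begin{itemize}
\item[(a)] every isomorphism from any $T(\K')$ onto $T(\K)$ is $p$-affine;
\item[(b)] $G(\K)=A(\K)$;
\item[(c)] $\K$ has no shear.
\end{itemize}
In particular, all automorphisms of $T(\K)$ are geometric if and only if $\K$ has no shear and $q_0=q$ or $q=4$.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Suppose that $f\colon T(\K')\to T(\K)$ is not $p$-affine. After translating, $f(0)=0$ and some grid through $0$ has image $\{se+te'+stz\}$ with $z\neq0$. For a scalar $\lambda\neq0,1$, the automorphism $f\lambda f^{-1}$ stabilises this surface and every member of $\K$, and it fixes only $0$. If it were additive, it would act on $\sub{e,z}$ and $\sub{e',z}$ as one scalar $\mu\neq0,1$. But $\mu(e+e'+z)$ is not on the surface. So (b) implies (a).

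Let $Q$ be a shear. Then $\varphi(x)=x+Q(x)$ has inverse $x-Q(x)$, and $\varphi(x+su)=\varphi(x)+s(u+B(u,x))$ for $u\in\tK$. So $\varphi\in G(\K)$. It is not additive, since it fixes $\tK$ pointwise and $Q\neq0$. Thus (b) implies (c).

Now assume that (b) fails, so that $\T$ is not normal in $G_0=G(\K)$. By Lemma \ref{core} it is subnormal. Let $G_{i+1}$ be the normal closure of $\T$ in $G_i$, and let $k\geq2$ be minimal with $G_k=\T$. Choose $f\in G_{k-2}$ with $\T^*=f\T f^{-1}\neq\T$; we may assume $f(0)=0$. Both $\T$ and $\T^*$ are normal in $G_{k-1}$, so they normalise each other.

Let $\rho_x\in\T^*$ map $0$ to $x$. It is $p$-affine, say $\rho_x(y)=x+y+B(x,y)$ with $B$ additive in $y$. As $\T^*$ is abelian, $B$ is symmetric, and $B\neq0$ as $\T^*\neq\T$. The commutator of $\rho_x$ and $\tau_y$ is $\tau_{B(x,y)}$, and it lies in $\T^*$. Hence $B(B(x,y),v)=0$ for all $x,y,v$. From $f\tau_xf^{-1}=\rho_{f(x)}$ we get
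\begin{equation}\label{eq:B}
f(x+y)=f(x)+f(y)+B(f(x),f(y)).
\end{equation}
Therefore every $\Delta_x\Delta_yf$ is constant, with value $B(f(x),f(y))$.

By Lemma \ref{twist}, $f=D+Q_1$, where $D$ is linear and $Q_1$ is homogeneous quadratic in the $x_i^\sigma$. For $u\in\tK$ we have $f(su)=s^\sigma f(u)$, so $Q_1(u)=0$ because $q\geq3$. Thus $D$ agrees with $f$ on $\tK$, and it is a semilinear bijection stabilising $\K$. Then $\varphi=fD^{-1}=\mathrm{id}+Q$ is an automorphism, where $Q$ is quadratic and vanishes on $\tK$.

Since $\varphi\T\varphi^{-1}=\T^*$, equation \eqref{eq:B} holds for $\varphi$ too. So the polar map of $Q$ agrees with $B$ on $\tK\times\tK$, and hence everywhere. For $u\in\tK$ we have $u+B(u,x)=\Delta_u\varphi(x)\in\tK$. Applying $Q$ gives $Q(B(u,x))=0$. So $Q$ is invariant under translation by the subspace spanned by the values of $B$. This subspace contains all values of $Q$, because $Q(\sum u_i)=\sum_{i<j}B(u_i,u_j)$ for $u_i\in\tK$. Hence $Q$ is a shear, and (c) implies (b). The last statement follows from \eqref{eq:index}.
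\end{proof}

\begin{corollary}
If $\GammaL(n+1,q)_\K$ is irreducible on $V$, then $G(\K)=A(\K)$.
\end{corollary}
\begin{proof}
By Lemma \ref{core}, the centre of $O_p(G(\K))$ centralises the regular abelian group $\T$, so it lies in $\T$. It is non-trivial and normal in $G(\K)$. By irreducibility it equals $\T$.
\end{proof}

\subsection{$\K$ is contained in $\PG(n,q)$ with $n\leq 2q-3$}

Let $E_j$ be the $j$-th elementary symmetric polynomial in $m$ variables, and let $\one=(1,\ldots,1)$. Then $E_q(x+s\one)=\sum_j\binom{m-q+j}{j}s^jE_{q-j}(x)$. The binomials are the coefficients of $(1-X)^{-(m-q+1)}$, and $(1-X)^q=1-X^q$ in characteristic $p$. This gives the polynomial identities
\begin{equation}\label{eq:E}
E_q(x+s\one)=\begin{cases}E_q(x)-sE_{q-1}(x)+s^q&\text{if }m=2q-2,\\ E_q(x)+s^q&\text{if }m=2q-1.\end{cases}
\end{equation}

\begin{theorem}\label{small}
Let $n\leq2q-3$. Every isomorphism $f\colon T(\K)\to T(\K')$ with $f(0)=0$ agrees on $\tK$ with an additive isomorphism. This fails for $n=2q-2$.

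Consequently, for $n\leq 2q-3$, we have $T(\K)\cong T(\K')$ if and only if $\K\cong\K'$. Moreover, the stabiliser of $0$ in $G(\K)$ is $N(\K)\rtimes A(\K)_0$, where $A(\K)_0$ is its stabiliser in $A(\K)$.
\end{theorem}
\begin{proof}
We may assume that $f$ is not additive, so that $\K$ has a long line $\Pi$. After composing with a field automorphism, $\sigma=1$ in Lemma \ref{twist}. By Lemma \ref{additive}(ii), $f$ is then $\F_q$-affine on every coset of $\Pi$. Take a basis $e_0,\ldots,e_n$ in $\tK$ with $e_0,e_1\in\Pi$, and let $D$ be linear with $De_i=f(e_i)$. It suffices to show that $f(u)=Du$ for all $u\in\tK$.

Write $u=v_1+\cdots+v_n$ with $v_1\in\Pi$ and $v_i\in\sub{e_i}$ for $i\geq2$. The polynomial map $F(x)=f(\sum_{i=1}^nx_iv_i)$ has degree at most one in each variable. It is also affine on every line with direction $\one$. Let $F_j$ be its homogeneous part of degree $j$, so that $F_1(\one)=\sum f(v_i)=Du$. As $n<2q-1$,
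\[-\sum_{\lambda\in\F_q^*}\lambda^{-1}F(\lambda x)=F_1(x)+F_q(x).\]
Hence $F_q$ is affine on every line with direction $\one$, and $f(u)=Du+F_q(\one)$.

If $n<q$, then $F_q=0$. Otherwise let $x$ have $n-q+1\leq q-2$ coordinates equal to $1$ and the others $0$. The polynomial $P(s)=F_q(x+s\one)$ is divisible by $s^2$, has degree at most $q$, and has $F_q(\one)$ as its coefficient of $s^q$. As a function on $\F_q$ it is affine, so $P(s)=sF_q(\one)$ for $s\in\F_q$. But $x-\one$ has only $q-1$ non-zero coordinates, so $P(-1)=0$. Thus $F_q(\one)=0$, as required. The consequences follow from Lemma \ref{tree}.

For $n=2q-2$, take $V=\F_q^n\oplus\F_q$. Let $\K$ consist of the points $\sub{(v,c)}$, where $c\in\F_q$ and $v$ is $\one$ or a standard basis vector. It is indecomposable, as it is a union of concurrent long lines. By \eqref{eq:E}, the map $(x,z)\mapsto(x,z+E_q(x))$ is an automorphism. It fixes pointwise the members with $v\neq\one$, and these span $V$. Yet it moves $(\one,0)$ to $(\one,1)$.
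\end{proof}

\subsection{$\K$ is not determined by its linear representation}

The construction below borrows its pattern, a triangular polynomial map together with an inconsistent linear system, from the non-CI Cayley graphs of Muzychuk \cite{Muz}, Spiga \cite{Spiga} and Somlai \cite{Somlai}. Here the map must in addition send lines to lines.

\begin{theorem}\label{counter}
For every $q\geq3$ and $n\geq6q-2$ there are sets $\K,\K'\subseteq\PG(n,q)$, each containing a frame and having closure $\PG(n,q)$, such that $T(\K)\cong T(\K')$ but $\K\not\cong\K'$.
\end{theorem}
\begin{proof}
Put $m=2q-1$, $g=E_q(x_1,\ldots,x_m)$ and $g_i=\partial g/\partial x_i$. Differentiating \eqref{eq:E} gives $\sum g_i=0$ and $g_i(x+s\one)=g_i(x)$. Write $V=X\oplus Z$, where $X$ has basis $e_1,\ldots,e_m,e_1',\ldots,e_m'$ and corresponding coordinates $(x,y)$. Then $\dim Z\geq m+2$. Fix a subspace $Y=\F_q^{m+1}$ of $Z$, with coordinates $z_0,\ldots,z_m$, and define $\Phi\colon X\to Y$ by
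\[\Phi(x,y)=\bigl(g(x),\,y_1g_1(x),\ldots,y_mg_m(x)\bigr).\]
Let $e=\sum e_i$ and $e'=\sum e_i'$. Let $\D$ be the set of the $3m+2$ vectors $u$ in the table, which also defines subspaces $Y_u\subseteq Y$.
\begin{center}
\begin{tabular}{|c|l|}\hline
$u$ & equations of $Y_u$\\ \hline
$e_i$ & $z_i=0$\\
$e_i'$ & $z_j=0$ for all $j\neq i$\\
$e_i+e_i'$ & $z_0=z_i$\\
$e'$ & $z_0=0$ and $z_1+\cdots+z_m=0$\\
$e$ & $z_j=0$ for all $j$\\ \hline
\end{tabular}
\end{center}
Put $c_e=(1,0,\ldots,0)\in Y$, and $c_u=0$ for $u\neq e$. Since $g_i$ does not involve $x_i$, the identities above give
\[\Delta_{su}\Phi(\xi)=s\,\Delta_u\Phi(\xi),\qquad\Delta_u\Phi(\xi)\in c_u+Y_u\qquad(u\in\D,\ \xi\in X,\ s\in\F_q).\]
Let $\K$ consist of all $1$-spaces of $Z$ and all $\sub{u+z}$ with $u\in\D$ and $z\in Y_u$. Obtain $\K'$ from $\K$ by replacing $\sub{e}$ with $\sub{e+c_e}$. Then $\xi+z\mapsto\xi+z+\Phi(\xi)$, for $\xi\in X$ and $z\in Z$, is an isomorphism $T(\K)\to T(\K')$.

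The vectors $e$, $e'$, $e_1+e_1'$ and $e_i,e_i'$ $(i\geq2)$ form a frame of $X$. Replace $e'$ by $e'+z$ with $0\neq z\in Y_{e'}$, and add a basis of $Z$ with sum $z$. This gives a frame in $\K$. The same works in $\K'$, with $e+c_e$ for $e$ and a basis with sum $z+c_e$. Both sets contain full lines, so their closure is $\PG(n,q)$.

Suppose that a semilinear $\beta$ maps $\K$ onto $\K'$. No four points of $\D$ are collinear. So a subspace that is not inside $Z$ and has all its points in $\K'$ projects onto a single point $\sub{u}$ of $X$. Its dimension is at most $1+\dim Y_u\leq m+1<\dim Z$. Therefore $\beta Z=Z$, and $\beta X=\{\xi+\lambda(\xi)\mid\xi\in X\}$ for a linear $\lambda\colon X\to Z$.

Now $\beta X$ contains $|\D|$ points of $\K'$, and they project to distinct points of $\D$. Hence $\lambda(u)\in c_u+Y_u$ for all $u\in\D$. The first three rows of the table give $\lambda(e_i)_0=\lambda(e_i')_i$. Using the second and fourth rows,
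\[\lambda(e)_0=\sum_i\lambda(e_i')_i=\sum_{i\geq1}\lambda(e')_i=0.\]
This contradicts $\lambda(e)=c_e$.
\end{proof}

\begin{remark}
So Property $(*)$ cannot be omitted from Result \ref{old}, even if one only wants to conclude that $\K\cong\K'$. We have not decided whether $T(\K)$ determines $\K$ when $\K$ has a shear and $2q-2\leq n\leq 6q-3$.
\end{remark}

\section{Consequences for other graphs}

\subsection{The graphs of Wenger, Lazebnik and Viglione}

By \cite[Section 5]{CRV}, the Wenger graph $W_n(q)$ is $\Gamma_{n,q}(\K)$ for $\K=\{\sub{(1,x,\ldots,x^n)}\mid x\in\F_q\}$. It is connected for $n\leq q-1$. We can now give its group in this whole range. Vertex-transitivity was decided in \cite{LV}. The groups for $n\leq2$, for $q\geq n+3$ and for $q=p=n+2$ were known, see \cite[Section 4.4.2]{LW}, and (ii) can also be derived from \cite{DRV}.

\begin{corollary}
Let $1\leq n\leq q-1$. The group $G(\K)$ is
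\begin{itemize}
\item[(i)] $\Sym(q)\wr\Sym(q)$ if $q=n+1$;
\item[(ii)] $V\rtimes(\GL(h,p)\times\Sym(q))$ if $q=n+2$;
\item[(iii)] $\PGammaL(n+2,q)_\K$, of order $hq^{n+2}(q-1)^2$, if $q\geq n+3$.
\end{itemize}
It has index $2$ in $\Aut(W_n(q))$ if $n=1$, or if $n=2$ and $q$ is even. Otherwise it is the full group.
\end{corollary}
\begin{proof}
We apply Theorems \ref{group} and \ref{regular}. In (i), $\K$ is a basis. In (ii), $\K$ is a frame, so $q_0=p$. It is spanned by $q$ vectors with sum zero, and their permutations commute with $M(\K)$.

In (iii), project from $n-1$ points of $\K$. This shows that $\F_{q_0}$ contains the cross ratio of any four elements of $\F_q$, so $q_0=q$. The set $\K$ lies on a unique normal rational curve. Its stabiliser in $\PGammaL(n+1,q)$ is therefore $\mathrm{A}\Gamma\mathrm{L}(1,q)$, as in \cite[Section 3.2]{CRV}.

In the two exceptional cases $\K$ is $\K_{\{0\}}$ or $\K_{\{0,1\}}$, so it is symmetric. Every $\K_I$ contains three collinear points if $p$ is odd, and four coplanar points if $p=2$. In the other cases it is therefore not an arc.
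\end{proof}

\begin{remark}
In case (i) the geometric automorphisms have index $((q-2)!)^q/h$. For $q=3,4,5$ this is $1$, $8$ and $7776$, the values found by computer in \cite[Section 3.1]{CRV}.
\end{remark}

\subsection{The linearized Wenger graphs}

The graph $L_m(q)$ of \cite{Cao} is defined by the equations $l_k+p_k=p_1^{p^{k-2}}l_1$, $2\leq k\leq m+1$. For $m\leq h$ it is $\Gamma_{m,q}(\K_I)$ with $I=\{0,\ldots,m-1\}$. Since $I=(m-1)-I$, Theorem \ref{regular} shows that it is vertex-transitive, with automorphism group $A(\K_I).2$.

\end{document}
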